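\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
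\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\tG}{\widetilde G}

\title[Representation zeta functions over non-closed fields]{Rationality of representation zeta functions over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact $p$-adic analytic group. By work of Jaikin-Zapirain and of Stasinski and Zordan, the Dirichlet series that counts the irreducible complex representations of $G$ is virtually rational whenever it is defined. We prove the same for representations over the real numbers, over number fields, over $\ell$-adic fields, and over all fields of positive characteristic. Over number fields, $\ell$-adic fields and finite fields, no hypothesis on $G$ is needed.

It follows that the orthogonal and the symplectic representations are counted by virtually rational series. For odd $p$, the values of these two series at $-1$ satisfy a Frobenius--Schur formula.
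\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a profinite group $G$ and a field $k$, let $r_n(G,k)$ be the number of isomorphism classes of $n$-dimensional irreducible representations of $G$ over $k$ with open kernel. The group $G$ is called \emph{FAb} if all its open subgroups have finite abelianization. We prove the following rationality theorem.

\begin{introtheorem}[see \S\ref{ssec:ded} below]\label{thm:A}
Suppose that we are given
\begin{itemize}
\item a prime $p$,
\item a compact $p$-adic analytic group $G$,
\item a field $k$ of one of the following kinds:
\begin{enumerate}
\item[(a)] a number field,
\item[(b)] a finite extension of $\Q_\ell$, for any prime $\ell$,
\item[(c)] a field of positive characteristic,
\item[(d)] a field for which $k(\mu_{p^\infty})/k$ is finite, such as $\R$.
\end{enumerate}
\end{itemize}
If $\operatorname{char}k\ne p$ and $k(\mu_{p^\infty})/k$ is finite, assume that $G$ is FAb. Then all the numbers $r_n(G,k)$ are finite, and there are positive integers $n_1,\dots,n_l$ and rational functions $f_1,\dots,f_l\in\Q(x)$ such that
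\[
\sum_{n\ge1}r_n(G,k)\,n^{-s}=\sum_{j=1}^l n_j^{-s}f_j(p^{-s}).
\]
\end{introtheorem}

A series of this form is called \emph{virtually rational}. The proof also keeps track of character fields and Schur indices. For $k=\R$, this gives the first part of the next statement.

\begin{introcorollary}[see \S\ref{ssec:ded} below]\label{cor:B}
Let $G$ be a FAb compact $p$-adic analytic group. Let $\zeta^\pm_G(s)=\sum\chi(1)^{-s}$, where $\chi$ runs over the irreducible complex characters of $G$ with Frobenius--Schur indicator $\pm1$. Then
\begin{enumerate}
\item $\zeta_G^+$ and $\zeta_G^-$ are virtually rational, and neither has a pole at $s=-1$.
\item If $p$ is odd, then
\[
\zeta_G^+(-1)-\zeta_G^-(-1)=\bigl|\{g\in G\mid g^2=1\text{ and the centralizer of $g$ is open}\}\bigr|.
\]
\end{enumerate}
\end{introcorollary}

\subsection{Background and motivation}
The sequence $r_n(G,k)$ has been computed for very few groups. A rationality theorem says that it is nevertheless governed by finitely many linear recurrences. The earlier results of this kind that are closest to ours are the following.
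\begin{itemize}
\item Du Sautoy \cite{dS} proved rationality of the series that counts open subgroups of $p$-power index. His method is to interpret $G$ in the analytic theory of $\Q_p$ developed in \cite{DvdD}.
\item Jaikin-Zapirain \cite{Jai} proved Theorem \ref{thm:A} for $k=\C$ and odd $p$, using the orbit method. For $k=\C$, the FAb condition is necessary for the coefficients to be finite \cite{BLMM}.
\item Hrushovski, Martin and Rideau \cite{HMR} proved rationality of the local series that count complex representations of finitely generated nilpotent groups up to one-dimensional twists. They do so by counting classes of definable equivalence relations.
\item Stasinski and Zordan \cite{SZ1} proved Theorem \ref{thm:A} for $k=\C$ and all $p$. Their argument adapts readily to other algebraically closed fields. In \cite{SZ2}, they treat groups that are not FAb by counting up to twists.
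\end{itemize}

As far as we know, the problem of rationality over fields that are not algebraically closed was open, already for $\R$, $\Q$ and $\F_\ell$, although we have not seen it stated as a formal conjecture. Representations of profinite groups over finite fields are counted in \cite{CKV} by a zeta function of a different kind.

Over $\Q$ and $\F_\ell$, the series exists for every $G$, with no need to identify twists. For example, for $G=\Z_p$ and $k=\Q$ it equals $1+(p-1)^{-s}(1-p^{-s})^{-1}$.

\subsection{Sketch of the proof of Theorem \ref{thm:A}}
Let $K=k(\mu_{p^\infty})$ and $\Delta=\Gal(K/k)\subset\Z_p^\times$. By Galois descent, representations of $G$ over $k$ are the same as semilinear representations of $G\times\Delta$ over $K$. The group $G\times\Delta$ is again $p$-adic analytic.

Fix an open normal uniform subgroup $N$ of $G$. Clifford theory attaches to an irreducible representation $\theta$ of $N$ over $K$ a stabilizer $J_\theta\subset G/N\times\Delta$ and a class $\alpha_\theta\in H^2(J_\theta,K^\times)$. Together they control the representations of $G$ that lie over $\theta$. For $k=\C$ there are finitely many pairs $(J_\theta,\alpha_\theta)$, and \cite{Jai,SZ1} count the representations $\theta$ that give each pair. In our setting there may be infinitely many stabilizers, and each may have an infinite cohomology group.

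We show that $(J_\theta,\alpha_\theta)$ is determined by one integer $m$, the \emph{level} of $\theta$, and by a \emph{type}, which ranges over a finite set. The main point is that $\theta$ is induced from a one-dimensional character whose conjugacy class is invariant under a Sylow pro-$p$ subgroup of $J_\theta$. This forces $\alpha_\theta$ to take values in roots of unity of bounded order. It also lets us express the type by a first order formula, following the approach of \cite{SZ1}. A theorem of Cluckers then counts the representations $\theta$ of each type by level and dimension.

\subsection{Complication related to Schur indices}
The contribution of $\theta$ to the zeta function still depends on the level. It is the sum over the simple modules of an algebra over the $m$-th layer of the cyclotomic $\Z_p$-extension of $k$. These algebras are not obtained from one another by extension of scalars, so there is no formal reason for their indices to stabilize. We show that they are all twisted forms of one algebra, and we use class field theory to prove that their indices are eventually periodic in $m$. This is the only step that uses the restrictions (a)--(d).

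\subsection{Limitations of our result}
\begin{itemize}
\item We do not know whether Theorem \ref{thm:A} holds for every field of characteristic zero. Over a general field, the index of a Brauer class is not determined by local invariants.
\item The group $G$ is fixed throughout. We prove nothing about how the rational functions vary with $p$.
\end{itemize}

\subsection{Structure of the paper}
In \S\ref{sec:not} we state the refined form of our result, Theorem \ref{thm:main}.

In \S\ref{sec:prel} we collect facts on uniform groups, definable sets and group extensions.

In \S\ref{sec:clif} we set up Clifford theory in the presence of the Galois group.

In \S\ref{sec:types} we define levels and types. See Proposition \ref{prop:type}.

In \S\ref{sec:count} we count the representations of $N$ of a given type. See Corollary \ref{cor:count}.

In \S\ref{sec:per} we prove the periodicity of Schur indices. See Corollary \ref{cor:per}.

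In \S\ref{sec:pf} we prove Theorem \ref{thm:main}, Theorem \ref{thm:A} and Corollary \ref{cor:B}.

\section{Conventions, notation, and a refinement of the main result}\label{sec:not}

\subsection{Conventions}
\begin{itemize}
\item Linear representations of profinite groups are finite dimensional and have open kernel. We write $\Irr_k(G)$ for the set of isomorphism classes of irreducible ones over $k$.
\item Subgroups of profinite groups are closed. Cohomology is continuous, with discrete coefficients, and cohomology groups are written additively.
\item The set $\N$ contains $0$.
\end{itemize}

\subsection{Refinement of the main theorem}
Let $V$ be a simple object of a $k$-linear abelian category, with $\End(V)$ finite dimensional. We write $z(V)$ for the degree over $k$ of the center of the division algebra $\End(V)$, and $i(V)$ for the index of this division algebra. For $i\ge1$, put
\[
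\zeta^{(i)}_{G,k}(s,t)=\sum_{V\in\Irr_k(G),\ i(V)=i}(\dim V)^{-s}z(V)^{-t}.
\]

\begin{definition}\label{def:vr}
A formal Dirichlet series in $s,t$ is \emph{virtually rational} if it is a finite sum of terms $n_1^{-s}n_2^{-t}f(p^{-s},p^{-t})$. Here $n_1,n_2$ are positive integers, and $f$ is the quotient of an element of $\Q[x,y]$ by a product of factors $1-p^cx^uy^v$ with $c\in\Z$, $u\ge1$ and $v\ge0$.
\end{definition}

\begin{theorem}[main]\label{thm:main}
Under the hypotheses of Theorem \ref{thm:A}, the numbers $r_n(G,k)$ are finite. The series $\zeta^{(i)}_{G,k}(s,t)$ is virtually rational for every $i$, and is zero for all but finitely many $i$.
\end{theorem}

We make two reductions. If $\operatorname{char}k=p$, then an open normal pro-$p$ subgroup of $G$ acts trivially on every irreducible representation, so $\Irr_k(G)$ is finite and the theorem is clear.

Suppose that $k$ has some other positive characteristic, and let $k^{\mathrm{alg}}$ be the algebraic closure of the prime field in $k$. The group algebra of a finite group over $k^{\mathrm{alg}}$ is, modulo its radical, a product of matrix algebras over finite separable extensions of $k^{\mathrm{alg}}$. These extensions remain fields after tensoring with $k$. So replacing $k$ by $k^{\mathrm{alg}}$ changes neither the series nor the hypotheses.

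From now on we assume that $\operatorname{char}k\ne p$, and that $k$ is algebraic over its prime field if $\operatorname{char}k>0$.

\subsection{Notation}\label{ssec:not}
The following notation is fixed for the rest of the paper.
\begin{itemize}
\item $\mu=\mu_{p^\infty}$ is the group of roots of unity of $p$-power order in an algebraic closure of $k$. We put $K=k(\mu)$ and $\Delta=\Gal(K/k)\subset\Z_p^\times$.
\item $\Delta=\Delta_0\times\Gamma$, where $\Delta_0$ is finite and $\Gamma$ is trivial or isomorphic to $\Z_p$. We fix a topological generator $\gamma$ of $\Gamma$.
\item $K_m$ is the fixed field of $\Gamma^{p^m}$, and $k_m$ is the fixed field of $\Delta_0\times\Gamma^{p^m}$.
\item $N$ is an open normal uniform subgroup of $G$, of dimension $d$, and $N_j=N^{p^j}$. Such a subgroup exists by \cite[Chapter 8]{DDMS}.
\item $\tG=G\times\Delta$, acting on $K$ through $\Delta$. We put $R=G/N\times\Delta_0$, so that $\tG/N=R\times\Gamma$.
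\item $\Theta=\Irr_K(N)$.
\end{itemize}
Finite $p$-groups are monomial. Hence every $\theta\in\Theta$ is absolutely irreducible, and its dimension is a power of $p$.

\section{Preliminaries on pro-$p$ groups and definable sets}\label{sec:prel}

\subsection{Uniform groups}
We use the following facts from \cite[Chapters 4 and 9]{DDMS}. The logarithm identifies $N$ with $\Z_p^d$ as an analytic manifold. Under this identification, $N_j$ is $p^j\Z_p^d$, and raising to the power $x\in\Z_p$ is multiplication by $x$. The group $N_j/N_{j+1}$ is central in $N/N_{j+1}$. The map $n\mapsto n^{p^j}$ induces an isomorphism from $N/N_1\cong\F_p^d$ onto it.

For an open subgroup $H\subset N$, let $H_j\subset\F_p^d$ be the image of $H\cap N_j$ in $N_j/N_{j+1}$. These subspaces increase with $j$ and are eventually equal to $\F_p^d$. For $1\le r\le d$, let $e_r(H)$ be the least $j$ with $\dim H_j\ge r$. The next lemma is du Sautoy's construction of good bases \cite{dS}.

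\begin{lemma}\label{lem:basis}
We have $[N:H]=p^{e_1(H)+\dots+e_d(H)}$, and there are $h_1,\dots,h_d\in H$ such that $H=\{h_1^{x_1}\cdots h_d^{x_d}\mid x\in\Z_p^d\}$.
\end{lemma}

\begin{proof}
Write $e_r=e_r(H)$. Then $\log_p[N:H]=\sum_j(d-\dim H_j)=\sum_re_r$.

Choose $h_r\in H\cap N_{e_r}$ so that, for every $j$, the vectors of $\F_p^d$ defined by the $h_r$ with $e_r\le j$ form a basis of $H_j$. Suppose that $h\in H$ equals $h_1^{x_1}\cdots h_d^{x_d}n$ with $n\in H\cap N_j$. Modulo $N_{j+1}$, the element $n$ is a product of powers of the elements $h_r^{p^{j-e_r}}$ with $e_r\le j$. These are central modulo $N_{j+1}$, so we can change the exponents $x_r$ to make $n\in N_{j+1}$. Thus the compact set of products $h_1^{x_1}\cdots h_d^{x_d}$ is dense in $H$.
\end{proof}

\subsection{Definable sets}\label{ssec:def}
Let $\Q_p^{\mathrm{an}}$ be the valued field $\Q_p$, with a sort for the value group $\Z$, expanded by all functions that are given on $\Z_p^n$ by a convergent power series and vanish elsewhere. \emph{Definable} means definable with parameters in this structure.

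By compactness, a locally analytic map on $\Z_p^n$ is definable. So if we identify $G$ with a finite union of copies of $N=\Z_p^d$, the group operations are definable. The map $x\mapsto\gamma^x$ on $\Z_p$ is definable too, and hence so are $\Delta$ and $\tG$. For $a\ge1$, the group $p^\Z(1+p^a\Z_p)$ is definable, since it is a finite union of cosets of $(\Q_p^\times)^n$ for some $n$.

\begin{theorem}[{Cluckers, \cite[Appendix]{HMR}}]\label{thm:Cl}
Let $(Y_{m,n},\sim_{m,n})$, for $(m,n)\in\N^2$, be a definable family of sets with equivalence relations. Suppose that each $\sim_{m,n}$ has a finite number $c(m,n)$ of classes. Then $\sum c(m,n)x^my^n$ is the quotient of an element of $\Q[x,y]$ by a product of factors $1-p^cx^uy^v$, with $c\in\Z$ and $(u,v)\in\N^2\smallsetminus\{(0,0)\}$.
\end{theorem}

\subsection{Extensions and presentations}
Let $P$ be a pro-$p$ group with a finite pro-$p$ presentation $\langle t_1,\dots,t_u\mid w_1,\dots,w_v\rangle$ in which the $w_l$ are ordinary words. Let $M$ be a discrete $P$-module in which every element has $p$-power order. Define $\partial\colon M^u\to M^v$ by
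\[
\partial_l(y)=w_l(y_1t_1,\dots,y_ut_u)\in M\subset M\rtimes P.
\]
Thus $\partial$ is given by a fixed matrix with entries in $\Z[P]$.

\begin{lemma}\label{lem:pres}
Given an extension of $P$ by $M$, choose lifts $\tilde t_j$ of the generators and form the vector $(w_l(\tilde t))_l$. This defines an injective homomorphism $H^2(P,M)\to M^v/\partial M^u$.
\end{lemma}

\begin{proof}
Replacing $\tilde t_j$ by $y_j\tilde t_j$ adds $\partial(y)$ to the vector, and the vector is additive under Baer sums. If a class is in the kernel, we can choose lifts that satisfy all the relations. They lie in an extension of $P$ by a finite submodule of $M$. This is a pro-$p$ group, so the lifts define a continuous splitting.
\end{proof}

\section{Clifford theory with a Galois action}\label{sec:clif}

This section is a form of Clifford theory over non-closed fields; compare \cite{Tur,Lad}.

Let $J$ be a profinite group with a continuous homomorphism to $\Delta$, and let $\alpha$ be a continuous $2$-cocycle of $J$ with values in $K^\times$. We define a $k$-linear category $\cR(J,\alpha)$. An object is a finite dimensional $K$-vector space $W$ together with an $x$-semilinear bijection $T_x$ for each $x\in J$. We require that $T_xT_y=\alpha(x,y)T_{xy}$, and that $x\mapsto T_xw$ is locally constant for every $w\in W$. Up to an equivalence that preserves dimensions, the category depends only on the class of $\alpha$. For trivial $\alpha$, we call its objects \emph{semilinear representations} of $J$.

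An element $x=(g,\sigma)$ of $\tG$ acts on $\Theta$ by the matrix formula ${}^x\theta(n)=\sigma(\theta(g^{-1}ng))$. The stabilizer $I_\theta$ of $\theta$ is open and contains $N$. Put $J_\theta=I_\theta/N$.

Let $U$ be the space of $\theta$. Consider the group of pairs $(x,T)$, where $x\in I_\theta$ and $T$ is an $x$-semilinear bijection of $U$ with $T\theta(n)T^{-1}=\theta(xnx^{-1})$ for all $n\in N$. The pairs $(n,\theta(n))$ form a normal subgroup. By Schur's lemma, the quotient is an extension
\[
1\to K^\times\to E_\theta\to J_\theta\to1.
\]
Fix a basis of $U$. The elements of $\Delta$ that fix the matrix entries of $\theta$ form an open subgroup of $J_\theta$, and their action on coordinates splits the extension over this subgroup. Each pair $(x,T)$ commutes with the image of a smaller open subgroup. Therefore $E_\theta$ is a topological group in which $K^\times$ is discrete, and the topology does not depend on the basis. Let $\alpha_\theta\in H^2(J_\theta,K^\times)$ be its class.

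\begin{lemma}\label{lem:clif}
For $V\in\Irr_k(G)$, the constituents of $(K\otimes_kV)|_N$ form one $\tG$-orbit in $\Theta$. The representations $V$ whose orbit contains $\theta$ are in bijection with the simple objects $W$ of $\cR(J_\theta,\alpha_\theta)$. Under this bijection,
\[
\dim_kV=[\tG:I_\theta]\cdot\dim\theta\cdot\dim_KW,\qquad z(V)=z(W),\qquad i(V)=i(W).
\]
\end{lemma}

\begin{proof}
By Galois descent, $V\mapsto K\otimes_kV$ is an equivalence between representations of $G$ over $k$ and semilinear representations of $\tG$. A semilinear representation is the sum of its $N$-isotypic components, and $x\in\tG$ maps the $\theta$-component onto the ${}^x\theta$-component. So a simple one involves a single orbit.

Taking the $\theta$-component is an equivalence from the semilinear representations of $\tG$ that involve only the orbit of $\theta$ to the $\theta$-isotypic semilinear representations of $I_\theta$. Its inverse is induction, which multiplies dimensions by $[\tG:I_\theta]$.

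Given a $\theta$-isotypic semilinear representation $M$ of $I_\theta$, put $W=\Hom_N(M,U)$. Let $(x,T)$ act on $W$ by $f\mapsto T\circ f\circ x^{-1}$. This action is semilinear and factors through $E_\theta$, and $K^\times$ acts by scalar multiplication. So $W$ is an object of $\cR(J_\theta,\alpha_\theta)$. The functor $M\mapsto W$ is a $k$-linear anti-equivalence with inverse $W\mapsto\Hom_K(W,U)$. It replaces an endomorphism algebra by its opposite, which has the same center and index.
\end{proof}

The next lemma is the usual determinant argument; see for instance \cite[\S9]{AA} for the linear case.

\begin{lemma}\label{lem:ppower}
The order of $\alpha_\theta$ is a power of $p$.
\end{lemma}

\begin{proof}
Choose $j$ with $(\det\theta)^{p^j}=1$. Then $E_\theta$ acts semilinearly on the line $(\det U)^{\otimes p^j}$. A scalar $c\in K^\times$ acts on it as $c^q$, where $q=p^j\dim\theta$. So $\cR(J_\theta,q\alpha_\theta)$ has a one-dimensional object, which means that $q\alpha_\theta=0$.
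\end{proof}

\section{Levels and types}\label{sec:types}

In this section we show that $(J_\theta,\alpha_\theta)$ is determined by one integer and a finite amount of further data.

\subsection{Monomial pairs}
A \emph{pair} $(H,\lambda)$ consists of an open subgroup $H\subset N$ and a continuous homomorphism $\lambda\colon H\to\mu$. An element $(g,\sigma)\in\tG$ sends it to the pair formed by $gHg^{-1}$ and $h\mapsto\sigma(\lambda(g^{-1}hg))$. The map $(H,\lambda)\mapsto\Ind_H^N\lambda$ is $\tG$-equivariant.

We say that two pairs \emph{agree} if their characters coincide on the intersection of their groups. Mackey's formula gives the following.

\begin{lemma}\label{lem:mackey}
The representation $\Ind_H^N\lambda$ is irreducible if and only if there is no $n\in N\smallsetminus H$ for which ${}^n(H,\lambda)$ agrees with $(H,\lambda)$. Two pairs with this property induce the same representation if and only if one of them agrees with an $N$-conjugate of the other.
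\end{lemma}

\begin{definition}
Let $\theta\in\Theta$, let $P\subset J_\theta$ be a pro-$p$ subgroup, and let $\tilde P$ be its preimage in $I_\theta$. A pair $(H,\lambda)$ is \emph{adapted to $(\theta,P)$} if it induces $\theta$ and its stabilizer $S$ in $\tilde P$ maps onto $P$.
\end{definition}

For an adapted pair, Lemma \ref{lem:mackey} gives $S\cap N=H$. The character $\lambda$ is $S$-equivariant, so we can push out the extension $1\to H\to S\to P\to1$ along $\lambda^{-1}$. We denote the resulting class by $c(H,\lambda)\in H^2(P,\mu)$.

For trivial $\Delta$, the following lemma corresponds to the reduction to one-dimensional characters in \cite{SZ1}.

\begin{lemma}\label{lem:adapted}
Let $\theta\in\Theta$ and let $P\subset J_\theta$ be a pro-$p$ subgroup.
\begin{enumerate}
\item\label{it:exists} There is a pair adapted to $(\theta,P)$.
\item\label{it:class} For every such pair, the image of $c(H,\lambda)$ in $H^2(P,K^\times)$ is $\res_P\alpha_\theta$.
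\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:exists} Let $B\subset\tG$ be a pro-$p$ subgroup, let $M\lhd B$ be an open subgroup of $N$, and let $\eta\in\Irr_K(M)$ be fixed by $B$. We prove, by induction on $\dim\eta$, that $\eta$ is induced from a pair whose stabilizer $S$ in $B$ satisfies $SM=B$. The claim is the case $B=\tilde P$, $M=N$, $\eta=\theta$.

If $\dim\eta=1$, take the pair $(M,\eta)$. Otherwise, $\bar M=M/\ker\eta$ is a non-abelian finite $p$-group on which $B$ acts. Since $B$ is pro-$p$, it preserves a subgroup of order $p$ in $\bar M/Z(\bar M)$. The preimage $L\subset\bar M$ of this subgroup is abelian, normal and not central. As $\eta$ is faithful on $\bar M$, the restriction $\eta|_L$ is not isotypic.

Let $\nu$ be a constituent of $\eta|_L$. The group $B$ permutes the constituents and $M$ is transitive on them, so $B=B_\nu M$. The $\nu$-isotypic component $\eta_\nu$ is an irreducible representation of $M_\nu$ that induces $\eta$. It is fixed by $B_\nu$ and has smaller dimension than $\eta$. Apply the induction hypothesis to $(B_\nu,M_\nu,\eta_\nu)$.

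\eqref{it:class} Realize $\theta$ by left translation on the space of functions $f\colon N\to K$ that satisfy $f(nh)=\lambda(h)^{-1}f(n)$ for $h\in H$. For $s=(g,\sigma)\in S$, put $(T_sf)(n)=\sigma(f(g^{-1}ng))$. Since $s$ fixes the pair, $T_s$ preserves this space. Also $T_s\theta(n)T_s^{-1}=\theta(sns^{-1})$. So $s\mapsto(s,T_s)$ defines a continuous homomorphism $S\to E_\theta$ that covers the inclusion $P\subset J_\theta$. For $h\in H$ we have $T_h=\lambda(h)^{-1}\theta(h)$, so this homomorphism restricts to $\lambda^{-1}$ on $H$.
\end{proof}

\subsection{Definition of types}\label{ssec:types}
We describe the case $\Gamma\cong\Z_p$. If $\Gamma$ is trivial, the factor $\Z_p$ should be deleted here and in \S\ref{sec:count}. In that case all levels are $0$, $m_0=0$, and the group $D$ below is trivial.

For $0\ne z\in\Z_p$, define an embedding
\[
\iota_z\colon R\times\Z_p\to R\times\Gamma,\qquad \iota_z(r,x)=(r,\gamma^{zx}).
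\]
A \emph{shape} is a subgroup $X\subset R\times\Z_p$ that projects onto $\Z_p$. Its index is $[R:X\cap R]\le|R|$, so there are finitely many shapes.

The \emph{level} of $\theta\in\Theta$ is the integer $m$ such that $J_\theta$ projects onto $\Gamma^{p^m}$. Then $J_\theta=\iota_{p^m}(X)$ for a unique shape $X$, and
\begin{equation}\label{eq:index}
[\tG:I_\theta]=p^m[R:X\cap R].
\end{equation}

For each shape $X$, fix a Sylow pro-$p$ subgroup $P_X$. It is open in $X$, and it is the semidirect product of the finite group $P_X\cap R$ with $\Z_p$. The multiplication table of $P_X\cap R$ and the action of a generator of $\Z_p$ give a finite presentation of $P_X$ by ordinary words. We fix such a presentation.

Choose $e$ so that every $P_X$ has a subgroup isomorphic to $\Z_p$ whose index divides $p^e$. Since $\Z_p$ has cohomological dimension one,
\begin{equation}\label{eq:kill}
p^eH^2(P_X,\mu)=0
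\end{equation}
for every continuous action of $P_X$ on $\mu$.

Choose $m_0$ so that $\Gamma^{p^{m_0}}$ acts trivially on $\mu_{p^e}$. The action of $X$ on $\mu_{p^e}$ through $\iota_{p^m}$ then depends only on $\min(m,m_0)$.

\begin{definition}
A \emph{type} is a triple $\tau=(m',X,b)$, where $0\le m'\le m_0$, $X$ is a shape, and $b\in H^2(P_X,\mu_{p^e})$ for the action through $\iota_{p^{m'}}$. A representation $\theta\in\Theta$ of level $m$ \emph{admits} $\tau$ if
\begin{itemize}
\item $m'=\min(m,m_0)$,
\item $J_\theta=\iota_{p^m}(X)$,
\item there is a pair $(H,\lambda)$ adapted to $(\theta,\iota_{p^m}(P_X))$ such that $\iota_{p^m}^*c(H,\lambda)$ is the image of $b$ in $H^2(P_X,\mu)$.
\end{itemize}
\end{definition}

By Lemma \ref{lem:pres}, there are finitely many types. The index $[X:P_X]$ is prime to $p$, so for each type we can put
\[
b^*=[X:P_X]^{-1}\cores(b)\in H^2(X,\mu_{p^e}).
\]

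\begin{proposition}\label{prop:type}
Every $\theta\in\Theta$ admits a type. If $\theta$ has level $m$ and admits $(m',X,b)$, then $\iota_{p^m}^*\alpha_\theta$ is the image of $b^*$ in $H^2(X,K^\times)$.
\end{proposition}

\begin{proof}
By \eqref{eq:kill} and the exact sequence $1\to\mu_{p^e}\to\mu\to\mu\to1$, the map $H^2(P_X,\mu_{p^e})\to H^2(P_X,\mu)$ is onto. So the first claim follows from Lemma \ref{lem:adapted}\eqref{it:exists}.

By Lemma \ref{lem:adapted}\eqref{it:class}, the restriction of $\iota_{p^m}^*\alpha_\theta$ to $P_X$ is the image of $b$. Applying corestriction, we see that $\iota_{p^m}^*\alpha_\theta$ and the image of $b^*$ become equal after multiplication by $[X:P_X]$. Both classes have $p$-power order, the first by Lemma \ref{lem:ppower}. Hence they are equal.
\end{proof}

We order the types, and define \emph{the type of $\theta$} to be the first one that $\theta$ admits.

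Finally, fix an integer $a\ge\max(m_0,1)$ so large that the central subgroup $D=p^a\Z_p$ of $R\times\Z_p$ has the following properties for every type. It is contained in $P_X$, the class $b$ is inflated from $P_X/D$, and $b^*$ is inflated from $X/D$. Note that $D$ acts trivially on $\mu_{p^e}$ at every level.

\section{Counting representations of a given type}\label{sec:count}

Let $c_\tau(m,n)$ be the number of $\theta\in\Theta$ of type $\tau$, level $m$ and dimension $p^n$.

\begin{lemma}\label{lem:finite}
The numbers $c_\tau(m,n)$ are finite.
\end{lemma}

\begin{proof}
If $\Delta$ is finite, then $G$ is FAb. The group $N$ has finitely many subgroups of index $p^n$, and each has finitely many one-dimensional characters. Every $\theta$ of dimension $p^n$ is induced from one of these.

Suppose that $\Delta$ is infinite. A representation $\theta$ of level $m$ is fixed by $\iota_{p^m}(D)=\Gamma^{p^{m+a}}$. So, for each $g\in N$, this group permutes the eigenvalues of $\theta(g)$. There are at most $p^n$ of them, and hence they are all fixed by $\Gamma^{p^{m+a+n}}$. The elements of $\mu$ fixed by this group form a finite group $\mu_{p^j}$. Thus $\theta$ factors through the finite group $N/N_j$.
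\end{proof}

In the rest of this section we identify $\mu$ with $\Q_p/\Z_p$, written additively. The group $\Delta\subset\Z_p^\times$ acts by multiplication.

For $q=(h,y)\in N^d\times\Q_p^d$, put
\[
\Lambda_q=\Bigl\{\Bigl(h_1^{x_1}\cdots h_d^{x_d},\ x_0+\sum_{r=1}^dx_ry_r\Bigr)\Bigm| x_0,\dots,x_d\in\Z_p\Bigr\}\subset N\times\Q_p.
\]
We call $q$ a \emph{parameter} if $\Lambda_q$ is a subgroup, its intersection with $\Q_p$ is $\Z_p$, and its projection $H$ to $N$ contains some $N_j$. These are first order conditions. For a parameter $q$, the compact group $\Lambda_q/\Z_p$ is the graph of a continuous homomorphism $\lambda\colon H\to\Q_p/\Z_p$. By Lemma \ref{lem:basis}, every pair arises in this way. We may therefore quantify over pairs in first order formulas.

Let $Y$ be the set of parameters whose pair induces an irreducible representation, and denote this representation by $\theta_q$. By Lemma \ref{lem:mackey}, the set $Y$ is definable, and so is the relation ${}^x\theta_q\cong\theta_{q'}$ on $\tG\times Y\times Y$.

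\begin{proposition}\label{prop:def}
For each type $\tau$, the set of $(q,m,n)\in Y\times\N^2$ such that $\theta_q$ has type $\tau$, level $m$ and dimension $p^n$ is definable.
\end{proposition}

\begin{proof}
Let $(H,\lambda)$ be the pair of $q$. The condition $\dim H_j\ge r$ says that $H\cap N_j$ has $p^r$ elements that are distinct modulo $N_{j+1}$. So the numbers $e_r(H)$ are definable functions of $q$. By Lemma \ref{lem:basis}, so is $\log_p\dim\theta_q$.

There are finitely many types, so it remains to define the condition that $\theta_q$ has level $m$ and admits $\tau=(m',X,b)$. We cannot use $\iota_{p^m}$ directly, because the map $m\mapsto p^m$ is not definable. However, the relation $z\in p^m(1+p^a\Z_p)$ is definable by \S\ref{ssec:def}. For such $z$, the maps $\iota_z$ and $\iota_{p^m}$ differ by an automorphism of $R\times\Z_p$ that is trivial modulo $D$. This automorphism preserves $X$, $P_X$, the action on $\mu_{p^e}$, and $b$. So we may use $\iota_z$ in place of $\iota_{p^m}$ in the definition of admitting $\tau$.

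Let $\langle t_1,\dots,t_u\mid w_1,\dots,w_v\rangle$ be the chosen presentation of $P_X$. Let $(b_l)\in\mu_{p^e}^v$ be a vector that represents $b$ as in Lemma \ref{lem:pres}. We claim that $\theta_q$ has level $m$ and admits $\tau$ if and only if $m'=\min(m,m_0)$ and there exist
\[
z\in p^m(1+p^a\Z_p),\qquad\text{a pair }(H',\lambda'),\qquad s_1,\dots,s_u\in\tG,\qquad y\in(\Q_p/\Z_p)^u
\]
with the following properties:
\begin{enumerate}
\item $J_{\theta_q}=\iota_z(X)$;
\item $(H',\lambda')$ induces $\theta_q$;
\item each $s_j$ fixes $(H',\lambda')$ and maps to $\iota_z(t_j)$ in $\tG/N$;
\item $-\lambda'(w_l(s_1,\dots,s_u))=b_l+\partial_l(y)$ for every $l$, where $P_X$ acts on $\mu$ through $\iota_z$.
\end{enumerate}
Indeed, assume (1) and (2). Elements $s_j$ as in (3) exist exactly when the pair is adapted to $(\theta_q,\iota_z(P_X))$. In that case $w_l(s_1,\dots,s_u)\in H'$, and the left side of (4) is a vector that represents $\iota_z^*c(H',\lambda')$. By Lemma \ref{lem:pres}, an element $y$ as in (4) exists exactly when this class is the image of $b$.

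Condition (1) is first order because $X$ is a finite union of cosets of $D$. In (4), the entries of the matrix $\partial$ are fixed Laurent polynomials, with integer coefficients, in the $\Delta$-components of the $s_j$. So all four conditions are first order.
\end{proof}

\begin{corollary}\label{cor:count}
Let $\tau$ be a type, and let $\mathcal M\subset\N$ be a single point or an infinite arithmetic progression. Then
\[
\sum_{m\in\mathcal M}\sum_{n\ge0}c_\tau(m,n)\,p^{-m(1+s+t)-ns}
\]
is virtually rational.
\end{corollary}

\begin{proof}
For $m\in\mathcal M$, let $Y_{m,n}$ be the fiber of the set in Proposition \ref{prop:def}. For other $m$, let it be empty. Declare $q\sim q'$ if $\theta_q\cong\theta_{q'}$. By Lemma \ref{lem:finite}, we can apply Theorem \ref{thm:Cl}. Now substitute $x=p^{-1-s-t}$ and $y=p^{-s}$.
\end{proof}

\section{Periodicity of Schur indices}\label{sec:per}

\subsection{Twisted forms along a $\Z_p$-extension}\label{ssec:twist}
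Throughout this subsection,
\begin{itemize}
\item $F$ is a number field, a finite extension of some $\Q_\ell$, or an algebraic extension of a finite field.
\item $F_\infty=\bigcup F_m$ is a $\Z_p$-extension of $F$, with $[F_m:F]=p^m$, and $\delta$ is a topological generator of its Galois group. If $F$ is a number field, we assume that no finite place splits completely in $F_\infty$.
\item $C=\Z/p^a$. We identify $C$ with $\Gal(F_{m+a}/F_m)$ by sending $1$ to $\delta^{p^m}$.
\end{itemize}
By a \emph{shift} we mean replacing $(F,\delta)$ by $(F_j,\delta^{p^j})$ and extending scalars accordingly. This only renumbers the sequences considered below.

Let $E/F$ be a finite Galois extension with $E\cap F_\infty=F$. Put
\[
\Sigma_0=\Gal(E/F),\qquad\Sigma=\Sigma_0\times C,\qquad L_m=EF_{m+a}.
\]
Then $\Gal(L_m/F_m)=\Sigma$ for every $m$, and $C$ acts trivially on $E$. For a subgroup $\Sigma_1\subset\Sigma$ and a class $\beta\in H^2(\Sigma_1,E^\times)$, let $\beta_m$ be the image of $\beta$ in $H^2(\Sigma_1,L_m^\times)$. It is a Brauer class of the field $L_m^{\Sigma_1}$.

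\begin{lemma}\label{lem:brauer}
The index of $\beta_m$ is an eventually periodic function of $m$.
\end{lemma}

\begin{proof}
If $F$ is algebraic over a finite field, then all the Brauer groups vanish. Over local fields and number fields, the index of a class equals its order. Over a number field, this is the least common multiple of the local orders. See \cite[\S\S31--32]{Rei}. For the facts from local class field theory used below, see \cite[Chapters XI and XIII]{Ser}.

\smallskip\noindent\textbf{Case 1.} $F$ is a finite extension of $\Q_\ell$.

Corestriction preserves invariants of Brauer classes of local fields, and it commutes with the change of coefficients $E^\times\to L_m^\times$. So we may assume that $\Sigma_1=\Sigma$.

Let $\beta^0\in H^2(\Sigma_0,E^\times)$ be the restriction of $\beta$. Subtracting from $\beta$ the inflation of $\beta^0$ along $\Sigma\to\Sigma_0$, we get a class that vanishes on $\Sigma_0$. By Hilbert's Theorem 90 and the inflation--restriction sequence, this class is inflated from $H^2(C,F^\times)$. So it is the cyclic class attached to the generator $1\in C$ and some $x\in F^\times$.

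It follows that $\beta_m$ is the sum of the base change of $\beta^0$ to $F_m$ and the class of the cyclic algebra $(F_{m+a}/F_m,\delta^{p^m},x)$. The first summand has invariant $p^m\inv(\beta^0)$. The invariant of the second is $p^{-a}$ times the image of $\rec_{F_m}(x)$ in $C$, where $\rec$ is the local reciprocity map.

Write $\rec_F(x)|_{F_\infty}=\delta^u$, with $u\in\Z_p$. The norm of $x$ from $F_m$ to $F$ is $x^{p^m}$, so $\rec_{F_m}(x)|_{F_\infty}=\delta^{p^mu}$. The image of this element in $C$ is $\bar u=u\bmod p^a$. Hence
\[
\inv(\beta_m)=p^m\inv(\beta^0)+\bar u/p^a\in\Q/\Z,
\]
which is eventually periodic.

\smallskip\noindent\textbf{Case 2.} $F$ is a number field.

Fix a cocycle for $\beta$. Let $\mathcal S$ be a finite set of places of $\Q$ that contains $p$, $\infty$, the primes ramified in $E$, and the primes above which some value of the cocycle is not a unit. At a place not over $\mathcal S$, the extension $L_m/F$ is unramified and the cocycle takes unit values. So $\beta_m$ vanishes there.

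Every finite place of $E$ has an open decomposition group in $\Gal(EF_\infty/E)$. After a shift, we may assume that every finite place $w$ of $E$ over $\mathcal S$ has exactly one extension to $EF_\infty$.

Fix such a place $w$, let $v$ be the place of $F$ below it, and let $\Sigma_w\subset\Sigma_0$ be its decomposition group. Then $[E_wF_m:E_w]=p^m$ for all $m$. So $F_vF_\infty/F_v$ is a $\Z_p$-extension with generator $\delta$, and it is linearly disjoint from $E_w$. The decomposition group in $\Sigma$ of the unique place of $L_m$ above $w$ is $\Sigma_w\times C$. Therefore the corresponding localization of $\beta_m$ is the class attached by our construction to $F_v$, $E_w$, and the restriction of $\beta$ to $\Sigma_1\cap(\Sigma_w\times C)$. By Case 1, its order is eventually periodic.

Now let $w$ be an archimedean place of $E$. Archimedean places split completely in a $\Z_p$-extension. So every place of $L_m$ above $w$ has completion $E_w$ and decomposition group $\Sigma_w\times0$. The corresponding localization of $\beta_m$ does not depend on $m$.

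Thus the order of $\beta_m$ is the least common multiple of finitely many eventually periodic sequences.
\end{proof}

\begin{proposition}\label{prop:twist}
Let $A$ be a finite dimensional $F$-algebra with an action of $C$, and let $A_m=(A\otimes_FF_{m+a})^C$. To each simple $A_m$-module attach its dimension over $F_m$, the degree over $F_m$ of the center of its endomorphism algebra, and the index of that algebra. Then the multiset of these triples is an eventually periodic function of $m$.
\end{proposition}

\begin{proof}
The radical commutes with Galois extension of scalars and with Galois descent. So we may assume that $A$ is semisimple. Since $F$ is perfect, there is a finite Galois extension $E/F$ such that $A\otimes_FE$ is a product of matrix algebras over $E$. After a shift, $E\cap F_\infty=F$. The group $\Sigma$ acts on $A\otimes_FE$, and
\[
A_m=\bigl((A\otimes_FE)\otimes_EL_m\bigr)^\Sigma.
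\]
Hence the simple factors of $A_m$ correspond to the $\Sigma$-orbits on the set of simple factors of $A\otimes_FE$.

Consider a factor $M_n(E)$, and let $\Sigma_1$ be its stabilizer. By the Skolem--Noether theorem, the action of $\Sigma_1$ on this factor is given by a $1$-cocycle with values in $\PGL_n(E)$. Let $\beta\in H^2(\Sigma_1,E^\times)$ be its coboundary. The corresponding factor of $A_m$ is $M_n(L_m)^{\Sigma_1}$. It is central simple of degree $n$ over $L_m^{\Sigma_1}$, and its Brauer class is $\beta_m$ up to sign. If $i_m$ is the index of $\beta_m$, then its simple module gives the triple
\[
\bigl([\Sigma:\Sigma_1]\,n\,i_m,\ [\Sigma:\Sigma_1],\ i_m\bigr).
\]
Now apply Lemma \ref{lem:brauer}.
\end{proof}

\subsection{The contribution of a type}
Let $\tau=(m',X,b)$ be a type and let $m$ be a level with $\min(m,m_0)=m'$. Let $\cR_{\tau,m}=\cR(X,b^*)$, where $X$ acts on $K$ through $\iota_{p^m}$. This category is $k_m$-linear, and $[k_m:k]=p^m$. Put
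\[
Z^{(i)}_{\tau,m}(s,t)=\sum_W(\dim_KW)^{-s}\bigl(z(W)/p^m\bigr)^{-t},
\]
where $W$ runs over the simple objects of $\cR_{\tau,m}$ with $i(W)=i$.

\begin{corollary}\label{cor:per}
Each $\cR_{\tau,m}$ has finitely many simple objects. If $\Delta$ is infinite and $m'=m_0$, then the family $(Z^{(i)}_{\tau,m})_{i\ge1}$ is an eventually periodic function of $m$.
\end{corollary}

\begin{proof}
Represent $b^*$ by a normalized cocycle $\omega$ of the finite group $\bar X=X/D$, with values in $\mu_{p^e}$. On an object $W$, the operators $T_x$ with $x\in D$ form a semilinear action of $D=\Gal(K/K_{m+a})$. They commute with all the other operators $T_y$. By Galois descent, $W\mapsto W^D$ is an equivalence from $\cR_{\tau,m}$ to the category of finite dimensional modules over the crossed product
\[
B_m=\bigoplus_{x\in\bar X}K_{m+a}u_x,\qquad u_xu_y=\omega(x,y)u_{xy},\qquad u_xc=\iota_{p^m}(x)(c)\,u_x.
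\]
This algebra is finite dimensional, which proves the first claim.

Suppose that $\Delta$ is infinite and $m\ge m_0$. Then
\begin{equation}\label{eq:dim}
\dim_{k_m}W^D=|\Delta_0|\,p^a\dim_KW.
\end{equation}
Put $F=k_{m_0}$, $F_j=k_{m_0+j}$ and $\delta=\gamma^{p^{m_0}}$. The field $k$ is not of kind (d), so $F$ is a field of the sort allowed in \S\ref{ssec:twist}. If $F$ is a number field, then no finite place splits completely in $F_\infty$, because $K/F_\infty$ is finite and a non-archimedean local field has only finitely many roots of unity.

Let $L$ be a commutative $F$-algebra with an action of $C$. The group $\bar X$ acts on $K_{m_0}\otimes_FL$ through its projection to $\Delta_0\times C$. Since $\mu_{p^e}\subset K_{m_0}$, we can form the crossed product
\[
B(L)=\bigoplus_{x\in\bar X}(K_{m_0}\otimes_FL)u_x
\]
with the cocycle $\omega$. This is functorial in $L$. As $K_{m+a}=K_{m_0}\otimes_Fk_{m+a}$, we have $B_m=B(k_{m+a})$.

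Let $\mathcal F$ be the algebra of functions $C\to F$, with $c\in C$ acting by the translation $(\rho_cf)(y)=f(y+c)$. Put $A=B(\mathcal F)$. Since $C$ is abelian, we can let $c$ act on $A$ by the automorphism $B(\rho_{-c})$.

View $\mathcal F\otimes_Fk_{m+a}$ as the algebra of functions $C\to k_{m+a}$. The map $l\mapsto(y\mapsto y(l))$ identifies $k_{m+a}$ with the subalgebra fixed by all the operators $\rho_{-c}\otimes c$. It carries the Galois action of $c$ to $\rho_c\otimes1$. Therefore
\[
B_m\cong(A\otimes_Fk_{m+a})^C=A_{m-m_0}
\]
as $k_m$-algebras. The second claim now follows from Proposition \ref{prop:twist} and \eqref{eq:dim}.
\end{proof}

\section{Proof of the main theorem}\label{sec:pf}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta$ have type $\tau=(m',X,b)$, level $m$ and dimension $p^n$, and put $n_\tau=[R:X\cap R]$. By \eqref{eq:index}, the $\tG$-orbit of $\theta$ has $p^mn_\tau$ elements. By Proposition \ref{prop:type}, the category $\cR(J_\theta,\alpha_\theta)$ is equivalent to $\cR_{\tau,m}$.

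By Lemma \ref{lem:clif} and Corollary \ref{cor:per}, finitely many $V\in\Irr_k(G)$ lie over this orbit, and each has dimension at least $p^{m+n}$. Together with Lemma \ref{lem:finite}, this shows that there are finitely many $V$ of each dimension.

The representations over the orbit contribute $(n_\tau p^{m+n})^{-s}p^{-mt}Z^{(i)}_{\tau,m}(s,t)$ to $\zeta^{(i)}_{G,k}$. Dividing by the size of the orbit and summing over $\theta$, we get
\[
\zeta^{(i)}_{G,k}(s,t)=\sum_\tau n_\tau^{-1-s}\sum_{m,n}c_\tau(m,n)\,p^{-m(1+s+t)-ns}\,Z^{(i)}_{\tau,m}(s,t).
\]
There are finitely many types. By Corollary \ref{cor:per}, the levels allowed for each type can be divided into finitely many points and arithmetic progressions on which the family $(Z^{(i)}_{\tau,m})_i$ is constant. Each such family consists of Dirichlet polynomials, and all but finitely many of them are zero. The theorem now follows from Corollary \ref{cor:count}.
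\end{proof}

\subsection{Deduction of Theorem \ref{thm:A} and Corollary \ref{cor:B}}\label{ssec:ded}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Sum the series $\zeta^{(i)}_{G,k}(s,t)$ over $i$ and put $t=0$. This substitution is allowed because $u\ge1$ in every factor of the denominators in Definition \ref{def:vr}.
\end{proof}

The evaluation at $-1$ uses the $p$-adic summation argument by which \cite{GJK} computes the value of the complex representation zeta function at $-2$.

\begin{proof}[Proof of Corollary \ref{cor:B}]
(1) Apply Theorem \ref{thm:main} with $k=\R$. Characters with indicator $1$ correspond to the $V\in\Irr_\R(G)$ with $i(V)=z(V)=1$, and then $\dim V=\chi(1)$. So $\zeta_G^+$ is obtained from $\zeta^{(1)}_{G,\R}$ by keeping the terms with $n_2=1$ in Definition \ref{def:vr} and putting $y=0$. Characters with indicator $-1$ correspond to the $V$ with $i(V)=2$, and then $\dim V=2\chi(1)$. So $\zeta^-_G(s)=2^s\zeta^{(2)}_{G,\R}(s,0)$.

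Collecting terms according to the prime-to-$p$ part of the degree, we obtain finite sums
\[
\zeta_G^\pm(s)=\sum_{p\nmid n}n^{-s}f_n^\pm(p^{-s}),
\]
where $f_n^\pm\in\Z[[x]]$ are rational functions. By Fatou's lemma, each $f_n^\pm$ is a quotient of polynomials over $\Z$ whose denominator has constant term $1$. Such a denominator does not vanish at $x=p$. So there is no pole at $s=-1$.

(2) The power series $f_n^\pm$ converges in $\Z_p$ at $x=p$, and its sum is the value of the rational function. Let $\epsilon(\chi)$ denote the indicator. It follows that, in $\Z_p$,
\[
\zeta_G^+(-1)-\zeta_G^-(-1)=\sum_{\chi}\epsilon(\chi)\chi(1)=\lim_{j\to\infty}\ \sum_{\chi\in\Irr_\C(G/N_j)}\epsilon(\chi)\chi(1).
\]
By the theorem of Frobenius and Schur \cite[Corollary 4.6]{Isa}, the last sum is the number of solutions of $g^2=1$ in $G/N_j$.

Since $p$ is odd, Sylow's theorem shows that each such solution lifts to a solution in $G$, and that any two lifts are conjugate under $N_j$. The second statement is the vanishing of $H^1$ for an involution of a group of odd order; compare \cite[\S5]{AA}. So the conjugacy classes of solutions in $G$ and in $G/N_j$ are in bijection, and the centralizer of $gN_j$ is $C_G(g)N_j/N_j$. If $g_1,\dots,g_r$ represent the classes of solutions in $G$, then the number of solutions in $G/N_j$ is
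\[
\sum_{l=1}^r[G:C_G(g_l)N_j].
\]
If $C_G(g_l)$ is open, then the $l$-th term is eventually the size of the conjugacy class of $g_l$. Otherwise, it is $[G:C_G(g_l)N]$ times a power of $p$ that tends to infinity, so it tends to $0$ in $\Z_p$. This gives the formula.
\end{proof}

\end{document}
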